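\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Codegree and complete monotonicity]{On the role of the codegree in the
Scott--Sokal conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scott and Sokal conjectured that the power $E_{r,n}^{-\alpha}$, $\alpha>0$, of
the elementary symmetric polynomial is completely monotone exactly when
$2\alpha$ is at least the codegree $n-r$. We study whether the codegree
controls complete monotonicity for multiaffine forms with the half-plane
property. We prove that the conjectured condition is sufficient for all real
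determinantal multiaffine forms, and that for them it is optimal to within
$1/2$. In general, however, no bound in terms of the codegree exists once
$n-r\geq2$. Namely, after one coefficient of $E_{n-2,n}$ is changed from $1$ to
$2(n-2)/(n-3)$, the positive admissible exponents are exactly
$\alpha\geq(n-3)/2$. We also prove, for every $n\geq4$, that the positive
admissible exponents of $E_{3,n}$ form a half-line. This reduces the cubic case
of the conjecture to a single exponent. The conjecture itself is not proved
here. A few open questions are listed.
\end{abstract}

\maketitle

\section{Introduction}

In 1933 G. Szeg\H{o} \cite{Sz}, answering a question of Friedrichs and Lewy,
proved a positivity theorem equivalent to the complete monotonicity of
$(x_1x_2+x_1x_3+x_2x_3)^{-\alpha}$ for all $\alpha\geq1/2$. Eighty years later
Scott and Sokal \cite{SS} connected this result with the theory of Riesz
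distributions and extended it to determinants and to quadratic forms.
Szeg\H{o}'s polynomial is the elementary symmetric polynomial $E_{2,3}$, and for
the whole family they made the following conjecture
(\cite{SS}, Conjecture 1.11): for $2\leq r\leq n$ and $\alpha>0$,
\begin{equation}
E_{r,n}^{-\alpha}\text{ is completely monotone on }(0,\infty)^n
\quad\Longleftrightarrow\quad \alpha\geq\frac{n-r}{2}.  \label{conj}
\end{equation}

The cases $r=2$ and $r\geq n-1$ are covered by \cite{SS}. Kozhasov, Micha\l ek
and Sturmfels \cite{KMS} showed that the condition in (\ref{conj}) is necessary
and that all large $\alpha$ are admissible. Recently Wei \cite{Wei} proved that
$\alpha\geq4096n^2$ is admissible for every form in $n$ variables with the
half-plane property, and recorded (\ref{conj}) as open.

The conjecture makes two predictions that distinguish $E_{r,n}$ from the
determinant of a symmetric $r\times r$ matrix. For the determinant, by
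Gindikin's theorem \cite{Gi}, the half-line of admissible exponents starts at
$(r-1)/2$, and for $r\geq3$ it is preceded by isolated positive exponents.
According to (\ref{conj}), the threshold of $E_{r,n}$ depends only on the
\emph{codegree} $c=n-r$, however large the degree is, and there are no isolated
positive exponents. We examine both predictions.

The first one suggests a general principle, namely that the threshold of a
multiaffine form with the half-plane property is bounded in terms of its
codegree. We decide this question. The principle is true, with precisely the
constant $c/2$ of (\ref{conj}), for all real determinantal multiaffine forms
(Theorem \ref{det}). It is false in general for every $c\geq2$. The example
differs from $E_{n-2,n}$ in a single coefficient, and we find all its
admissible exponents (Theorem \ref{example}).

As for the second prediction, we prove it for $r=3$ and all $n$ (Theorem
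\ref{cubic}). For larger $r$ we bound the region in which gaps can occur. Let
us stress that we do not prove (\ref{conj}). For cubics, what remains is the one
exponent $(n-3)/2$.

Our tools are classical. The exponent is raised by a fractional integral of the
Erd\'elyi--Kober type, written in terms of beta and gamma variables. Variables
are removed one at a time by Gaussian integrals. In codegree $1$ this amounts to
Kingman's random walks in fractional dimension \cite{Ki}. Related eliminations
were used by Royen \cite{Ro} for multivariate gamma distributions and by Salazar
\cite{Sa} for spanning-tree polynomials of graphs of bounded treewidth. Here the
elimination is carried out in the reciprocal variables, which is why the
codegree appears. The negative result comes from a limit of Kibble's bivariate
gamma density \cite{Kib}.

Section \ref{aux} fixes the notation and gathers the facts that we need. The
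results, together with the short proofs, are in Section \ref{main}. Section
\ref{open} contains questions that we could not answer, and Section
\ref{proofs} contains the longer proofs.

\section{Notation and auxiliary results\label{aux}}

We write $\R_+=(0,\infty)$, $\mathbf{1}=(1,\ldots,1)$ and
$(a)_s=\Gamma(a+s)/\Gamma(a)$ for $a>0$, $s\geq0$. Further,
\begin{equation*}
E_{r,n}(x)=\sum_{|I|=r}\ \prod_{i\in I}x_i,\qquad
\Phi_\alpha(z)=\sum_{j\geq0}\frac{z^j}{j!\,(\alpha)_j},
\end{equation*}
where $I$ runs over subsets of $\{1,\ldots,n\}$.

A \emph{form} is a homogeneous real polynomial. It is \emph{multiaffine} if it
has degree at most $1$ in each variable. The \emph{codegree} of a multiaffine
form of degree $r$ in $n$ variables is $n-r$. A polynomial has the
\emph{half-plane property} if it does not vanish when all variables have
positive real parts (see \cite{COSW}).

A smooth function $f$ on $\R_+^n$, or on a translate of this set, is
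\emph{completely monotone} (CM) if
$(-1)^j\partial_{i_1}\cdots\partial_{i_j}f\geq0$ for all $j\geq0$ and all
indices. For a polynomial $P$ that is positive on $\R_+^n$ we put
\begin{equation*}
\W(P)=\{\alpha\geq0:P^{-\alpha}\text{ is CM on }\R_+^n\}
\end{equation*}
and call its elements the \emph{admissible exponents} of $P$.

For $c\geq1$ let $\mathcal{D}_c$ be the class of \emph{real determinantal forms
of codegree $c$}, that is, of the forms
\begin{equation}
P(x)=\det\Big(\sum_{i=1}^nx_i\,d_id_i^T\Big),  \label{primal}
\end{equation}
where $n>c$ is arbitrary and the vectors $d_1,\ldots,d_n$ span $\R^{n-c}$. Let
$a_1,\ldots,a_n\in\R^c$ be the columns of a $c\times n$ matrix whose rows span
the kernel of the matrix $[d_1,\ldots,d_n]$. Complementary maximal minors of
these two matrices are proportional up to signs. So by the Cauchy--Binet formula
(\ref{primal}) is a positive multiple of
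\begin{equation}
x_1\cdots x_n\det\Big(\sum_{i=1}^n\frac{a_ia_i^T}{x_i}\Big).  \label{dual}
\end{equation}
Conversely, (\ref{dual}) belongs to $\mathcal{D}_c$ whenever $n>c$ and the $a_i$
span $\R^c$.

The next Lemma lists what we use about complete monotonicity.

\begin{lemma}
\label{facts}
i) A function $f$ is CM on $\R_+^n$ if and only if
$f(x)=\int e^{-\la x,y\ra}\mu(dy)$ for a positive measure $\mu$ on
$[0,\infty)^n$.

ii) Put $\nabla_hf(x)=f(x)-f(x+h)$. Then $f$ is CM if and only if
$\nabla_{h_1}\cdots\nabla_{h_j}f\geq0$ for all $j\geq0$ and
$h_1,\ldots,h_j\in[0,\infty)^n$. The class of CM functions is closed under
products, under finite pointwise limits and under convergent integrals with
respect to positive measures. In particular $\W(P)$ is closed.

iii) Suppose that the Laplace transform of a positive measure on $[0,\infty)$
converges for $t>0$ and extends holomorphically to $\operatorname{Re}t>-1$. Then
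it converges to this extension for all $t>-1$.

iv) Let $S_1,\ldots,S_N$ be positive semidefinite matrices forming a basis of
the space of real symmetric $c\times c$ matrices. Then
\begin{equation*}
\W\Big(\det\sum_ix_iS_i\Big)=\Big\{0,\frac12,\ldots,\frac{c-1}2\Big\}\cup
\Big(\frac{c-1}2,\infty\Big).
\end{equation*}

v) If $\W(P)\neq\{0\}$, then $P$ has the half-plane property.

vi) For $2\leq r\leq n$ the set $\W(E_{r,n})$ contains all large numbers and is
contained in $\{0\}\cup[(n-r)/2,\infty)$.

vii) Let $f\geq0$ be smooth on $\R_+^m\times\R_+^l$, and suppose that
\begin{equation*}
F(x,t)=\int_{\R_+^l}e^{-\la t,y\ra}f(x,y)\,dy
\end{equation*}
is finite and CM on $\R_+^{m+l}$. Then $f(\cdot,y)$ is CM for every
$y\in\R_+^l$.
\end{lemma}

\begin{proof}
i) and ii) are the Bernstein--Hausdorff--Widder--Choquet theorem and its usual
consequences, see \cite{Ch} and Section 2 of \cite{SS}. iii) is Landau's
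theorem, see Chapter II of \cite{Wi}. iv) is Gindikin's theorem \cite{Gi} in the
version for open subcones given in Theorem 1.3 of \cite{SS}. v) is Corollary 2.3
of \cite{SS}. vi) is the content of Theorems 6.4 and 6.6 of \cite{KMS}.

To get vii) let $\nabla$ be a product of operators $\nabla_h$ acting on $x$. For
fixed $x$ the function $\nabla F(x,\cdot)$ is CM by ii), and it is the Laplace
transform of the continuous function $\nabla f(x,\cdot)$. By i) and the
uniqueness of Laplace transforms we have $\nabla f\geq0$. Now use ii) again.
\end{proof}

We will need two integral formulae. Let
$\nu_a(d\theta)=\theta^{a-1}d\theta/\Gamma(a)$ on $\R_+$ for $a>0$, and let
$\nu_0$ be the unit mass at $0$.

\begin{lemma}
\label{integrals}
i) If $\rho\geq1$ is an integer, $\alpha\geq\rho/2$, $S>0$ and $z\in\R^\rho$,
then
\begin{equation*}
S^{-\alpha}e^{|z|^2/S}=\pi^{-\rho/2}\int_{[0,\infty)}\int_{\R^\rho}
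e^{-S(|g|^2+\theta)+2\la g,z\ra}\,dg\,\nu_{\alpha-\rho/2}(d\theta).
\end{equation*}

ii) If $\alpha,S,T>0$ and $0\leq\delta<ST$, then
\begin{equation*}
(ST-\delta)^{-\alpha}=\int_0^\infty\!\!\int_0^\infty e^{-Sy-Ty'}\,
\Phi_\alpha(\delta yy')\,\nu_\alpha(dy)\,\nu_\alpha(dy').
\end{equation*}
\end{lemma}

\begin{proof}
i) is the product of a Gaussian integral and a gamma integral. ii) is Kibble's
formula \cite{Kib}. It follows by integrating the series $\Phi_\alpha$ term by
term, which gives $\sum_j(\alpha)_j\delta^j(ST)^{-\alpha-j}/j!$.
\end{proof}

Finally, we will work with a Euclidean space $V$, an open self-dual cone
$\Omega\subset V$, a form $p$ positive on $\Omega$, a set
$\mathcal{N}\subset\overline{\Omega}$ and an integer $\rho$ of one of the
following two kinds.

\begin{itemize}
\item[(S)] $V$ is the space of real symmetric $c\times c$ matrices with the
trace inner product, $\Omega$ is the positive definite cone, $p=\det$,
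$\mathcal{N}=\{aa^T:a\in\R^c\}$ and $\rho=c$.

\item[(L)] $V=\R\times\R^k$ with the usual inner product,
$\Omega=\{(t,b):t>|b|\}$, $p(t,b)=t^2-|b|^2$, $\mathcal{N}=\{(1,b):|b|=1\}$ and
$\rho=k$.
\end{itemize}

Let $\iota(M)$ be the gradient of $\log p$ at $M\in\Omega$. Thus
$\iota(M)=M^{-1}$ in case (S), while $\iota(M)=2JM/p(M)$ with $J(t,b)=(t,-b)$ in
case (L). In both cases $\iota$ maps $\Omega$ onto $\Omega$. The next Lemma is
the Sherman--Morrison formula together with a count of squares.

\begin{lemma}
\label{update}
For every $v\in\mathcal{N}$ and $H\in\overline{\Omega}$ there is a linear map
$B:V\rightarrow\R^\rho$ such that for all $M\in\Omega$ and $x>0$, with
$X=\iota(M)$,
\begin{gather}
x\,p(M+v/x)=p(M)\,(x+\la v,X\ra),  \label{up1}\\
\la H,\iota(M+v/x)\ra=\la H,X\ra-\frac{|BX|^2}{x+\la v,X\ra}.  \label{up2}
\end{gather}
\end{lemma}

\begin{proof}
The form $p$ is affine along $v$, which gives (\ref{up1}). Taking the
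logarithmic derivative of (\ref{up1}) with respect to $M$ in the direction $H$,
we get (\ref{up2}) with $-\la H,\partial_v\iota(M)\ra$ in place of $|BX|^2$. We
have to write this quantity as a sum of $\rho$ squares of linear forms in $X$.

In case (S), with $v=aa^T$, it equals $a^TXHXa=|H^{1/2}Xa|^2$.

In case (L) we have $p(X)=4/p(M)$, hence it equals
\begin{equation}
\la v,X\ra\la H,X\ra-\tfrac12\,p(X)\la H,Jv\ra.  \label{lor}
\end{equation}
After a rotation of $\R^k$ we may assume that $v=(1,1,0,\ldots,0)$. Write
$X=(X_0,X_1,X')$ and $H=(H_0,H_1,H')$ with $X',H'\in\R^{k-1}$, and put
$u=X_0+X_1$, $h_\pm=(H_0\pm H_1)/2$. Then (\ref{lor}) becomes
\begin{equation*}
h_+u^2+u\la H',X'\ra+h_-|X'|^2.
\end{equation*}
This is a quadratic form in the $k$ variables $(u,X')$. It is nonnegative since
$h_\pm\geq0$ and $|H'|^2\leq4h_+h_-$.
\end{proof}

\section{Main results\label{main}}

We start with the observation that symmetry in two variables allows one to raise
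the exponent by an arbitrary positive amount.

\begin{proposition}
\label{raise}
Let
\begin{equation*}
P=A+B(x_1+x_2)+Cx_1x_2,
\end{equation*}
where $A,B,C$ are polynomials in $x_3,\ldots,x_n$, and assume that $P$ and $C$
are positive on $\R_+^n$. If $0<\alpha\in\W(P)$, then
$C^\gamma P^{-\alpha-\gamma}$ is CM for every $\gamma>0$. Consequently
\begin{equation}
\alpha+\W(C)\subset\W(P).  \label{shift}
\end{equation}
\end{proposition}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

\begin{theorem}
\label{cubic}
For every $n\geq4$ there is a finite number $\alpha_n\geq(n-3)/2$ such that
\begin{equation*}
\W(E_{3,n})=\{0\}\cup[\alpha_n,\infty).
\end{equation*}
Thus (\ref{conj}) holds for $E_{3,n}$ if and only if the single function
$E_{3,n}^{-(n-3)/2}$ is CM.
\end{theorem}

\begin{proof}
Proposition \ref{raise} applies to $E_{3,n}$ with $C=x_3+\cdots+x_n$, and
$\W(C)=[0,\infty)$. So every number exceeding a positive admissible exponent is
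admissible. It remains to use Lemma \ref{facts} ii) and vi).
\end{proof}

\begin{remark}
The same argument excludes isolated positive exponents for every multiaffine
cubic form with nonnegative coefficients that is symmetric in two variables
occurring together in some monomial. The symmetry cannot be dropped. The
spanning-tree polynomial of the graph $K_4$ is a multiaffine cubic, and by Lemma
\ref{facts} iv) its admissible exponents form the set
$\{0,1/2\}\cup[1,\infty)$.
\end{remark}

For arbitrary degrees we obtain the following weaker statement.

\begin{corollary}
\label{gaps}
Let $2\leq r\leq n$ and $0<\alpha\in\W(E_{r,n})$. Then $\W(E_{r,n})$ contains
all numbers greater than or equal to $\lfloor r/2\rfloor\alpha$.
\end{corollary}

\begin{proof}
Here $C=E_{r-2,n-2}(x_3,\ldots,x_n)$. For $r=2,3$ we have $\W(C)=[0,\infty)$ and
(\ref{shift}) gives the assertion. Let $r\geq4$. Since $C$ is the limit of
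$t^{-2}E_{r,n}(t,t,x_3,\ldots,x_n)$ as $t\rightarrow\infty$, we have
$\alpha\in\W(C)$. By induction $\W(C)$ contains all numbers greater than or
equal to $(\lfloor r/2\rfloor-1)\alpha$, and we apply (\ref{shift}) once more.
\end{proof}

Now we turn to the dependence on the codegree. Notice that the condition on
$\alpha$ in the next Proposition does not involve the number of variables.

\begin{proposition}
\label{transfer}
In either of the cases (S), (L) let $\alpha\geq\rho/2$,
$H\in\overline{\Omega}$, $M_0\in\Omega$ and $v_1,\ldots,v_n\in\mathcal{N}$. Put
$M_n(x)=M_0+\sum_{i=1}^nv_i/x_i$. Then the function
\begin{equation}
F_n(x;H)=\big(x_1\cdots x_n\,p(M_n(x))\big)^{-\alpha}
\exp\big(-\la H,\iota(M_n(x))\ra\big)  \label{Fn}
\end{equation}
is CM on $\R_+^n$. The same holds for $M_0=0$ provided that
$v_1+\cdots+v_n\in\Omega$.
\end{proposition}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

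\begin{theorem}
\label{det}
Let $c\geq1$.

i) For every $P\in\mathcal{D}_c$ we have
\begin{equation*}
\Big\{0,\frac12,\ldots,\frac{c-1}2\Big\}\cup\Big[\frac c2,\infty\Big)
\subset\W(P).
\end{equation*}

ii) There is a form $P\in\mathcal{D}_c$ in $c(c+3)/2$ variables such that
\begin{equation*}
\W(P)\subset\Big\{0,\frac12,\ldots,\frac{c-1}2\Big\}\cup
\Big(\frac{c-1}2,\infty\Big).
\end{equation*}
\end{theorem}

\begin{proof}
i) By (\ref{primal}), $P^{-1/2}$ is a positive multiple of
$\int\exp(-\sum_ix_i\la d_i,g\ra^2)\,dg$. Hence all nonnegative multiples of
$1/2$ are admissible. For $\alpha\geq c/2$ we use (\ref{dual}) and Proposition
\ref{transfer} in case (S), with $v_i=a_ia_i^T$ and $H=M_0=0$. Assertion ii) is
proved in Section \ref{proofs}.
\end{proof}

\begin{remark}
Gindikin's theorem applied to (\ref{primal}) gives the half-line
$\alpha\geq(r-1)/2$, where $r=n-c$. Theorem \ref{det} improves on it whenever
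$c<r-1$. For generic vectors $d_i$ the form (\ref{primal}) contains exactly the
same monomials as $E_{r,n}$, all with positive coefficients, and it satisfies
the sufficiency part of (\ref{conj}) for all $r$ and $n$.
\end{remark}

One could therefore expect that $\alpha\geq c/2$ is sufficient for every choice
of coefficients compatible with the half-plane property. The next Theorem shows
that this is far from true. Recall that (\ref{conj}) predicts
$\W(E_{n-2,n})=\{0\}\cup[1,\infty)$ for all $n\geq4$.

\begin{theorem}
\label{example}
For $n\geq4$ let
\begin{equation*}
P_n(x)=E_{n-2,n}(x)+\frac{n-1}{n-3}\,x_1x_2\cdots x_{n-2}.
\end{equation*}
Then $P_n$ has the half-plane property and
\begin{equation*}
\W(P_n)=\{0\}\cup\Big[\frac{n-3}2,\infty\Big).
\end{equation*}
\end{theorem}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

This gives the answer to the question raised in the Introduction.

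\begin{corollary}
\label{answer}
Consider multiaffine forms of codegree $c$ that are positive on the positive
orthant and have the half-plane property. They have a common positive admissible
exponent if and only if $c\leq1$. For all $c\geq2$ and $r\geq2$ one of them, of
degree $r$, has the admissible exponents $\{0\}\cup[(r-1)/2,\infty)$.
\end{corollary}

\begin{proof}
A multiaffine form that is positive on the orthant has nonnegative coefficients,
since they are its values at vectors of zeros and ones. If $c=0$, it is a
monomial. If $c=1$, it can be written as (\ref{dual}) with scalars $a_i$, and
Theorem \ref{det} applies.

For $c\geq2$ take $P_{r+2}$ and replace $x_1$ by the sum of $x_1$ and $c-2$ new
variables. The result is multiaffine of degree $r$ and codegree $c$, and it has
the half-plane property. This substitution preserves complete monotonicity, and
it is undone by letting the new variables tend to $0$. So it does not change the
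set $\W$.
\end{proof}

\section{Open Problems\label{open}}

\begin{enumerate}
\item Is $\alpha_n=(n-3)/2$ for all $n$ in Theorem \ref{cubic}? For odd $n$ this
is now a question about one rational function.

\item Do the positive admissible exponents of $E_{r,n}$ form a half-line also
for $r\geq4$? Proposition \ref{raise} leaves the factor $E_{r-2,n-2}^\gamma$,
which we cannot remove when $\gamma$ is small.

\item Theorem \ref{det} describes the exponents admissible for the whole class
$\mathcal{D}_c$, except for those in the interval $((c-1)/2,c/2)$. Which numbers
of this interval belong to $\W(P)$ for all $P\in\mathcal{D}_c$ when $c\geq2$?

\item Consider the forms $E_{n-2,n}+\kappa\,x_1\cdots x_{n-2}$ with a fixed
$\kappa\in(0,1]$. For which $\kappa$ does the least positive admissible exponent
stay bounded as $n\rightarrow\infty$?

\item Is $\alpha\geq c/2$ sufficient for all multiaffine forms of codegree $c$
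with the half-plane property whose coefficients are $0$ or $1$?
\end{enumerate}

\section{Proofs\label{proofs}}

\begin{proof}[Proof of Proposition \ref{raise}]
Let $P(x)^{-\alpha}=\int e^{-\la x,y\ra}\mu(dy)$ as in Lemma \ref{facts} i).
Write $x'=(x_3,\ldots,x_n)$, $y'=(y_3,\ldots,y_n)$ and
\begin{equation*}
x_1=\sigma+w,\qquad x_2=\sigma-w,\qquad \zeta=y_1+y_2,\qquad \eta=y_1-y_2.
\end{equation*}
Then $\la x,y\ra=\sigma\zeta+w\eta+\la x',y'\ra$ and
\begin{equation*}
P(x)=D(1-\kappa w^2),\qquad\text{where }D=P(\sigma,\sigma,x'),\quad
\kappa=C/D>0.
\end{equation*}
In particular $\kappa w^2<1$ for $|w|<\sigma$.

Fix $\sigma>0$ and $x'\in\R_+^{n-2}$, and let $\mathbb{E}$ denote the
expectation with respect to the probability measure
$D^\alpha e^{-\sigma\zeta-\la x',y'\ra}\mu(dy)$. We have
$\mathbb{E}e^{-w\eta}=(1-\kappa w^2)^{-\alpha}$ for $|w|<\sigma$. This is also
the moment generating function of $\sqrt{2\kappa G}\,Z$, where $G$ is a gamma
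variable with shape $\alpha$ and scale $1$, and $Z$ is an independent standard
normal variable. So the two laws coincide, and for all real $s\geq0$
\begin{equation}
\mathbb{E}|\eta/2|^{2s}=\kappa^s(\alpha)_s(1/2)_s.  \label{mom}
\end{equation}

Let $\omega$ be the probability measure on $(-1,1)$ with density proportional to
$(1-t^2)^{\gamma-1}$. Its odd moments vanish and its moment of order $2j$ is
$(1/2)_j/(1/2+\gamma)_j$. Since $(2j)!=4^jj!\,(1/2)_j$, we get
\begin{equation*}
\int e^{-wt\eta}\omega(dt)=\sum_{j\geq0}
\frac{w^{2j}(\eta/2)^{2j}}{j!\,(1/2+\gamma)_j}.
\end{equation*}
All terms are nonnegative. Thus (\ref{mom}) and the identity
$(a)_{\gamma+j}=(a)_\gamma(a+\gamma)_j$ give, for $|w|<\sigma$,
\begin{align}
\mathbb{E}\Big(|\eta/2|^{2\gamma}\int e^{-wt\eta}\omega(dt)\Big)
&=(\alpha)_\gamma(1/2)_\gamma\,\kappa^\gamma\sum_{j\geq0}
\frac{(\alpha+\gamma)_j}{j!}(\kappa w^2)^j  \notag\\
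&=(\alpha)_\gamma(1/2)_\gamma\,\kappa^\gamma(1-\kappa w^2)^{-\alpha-\gamma}.
\label{biased}
\end{align}
Now put
\begin{equation*}
y^{(t)}=\Big(\frac{\zeta+t\eta}2,\frac{\zeta-t\eta}2,y'\Big).
\end{equation*}
This point lies in $[0,\infty)^n$ because $|t\eta|\leq\zeta$. Multiplying
(\ref{biased}) by $D^{-\alpha}$ we obtain, for all $x\in\R_+^n$,
\begin{equation*}
C^\gamma P^{-\alpha-\gamma}=\frac1{(\alpha)_\gamma(1/2)_\gamma}
\iint e^{-\la x,y^{(t)}\ra}\,\Big|\frac{y_1-y_2}2\Big|^{2\gamma}
\omega(dt)\,\mu(dy).
\end{equation*}
The measure on the right is positive and does not depend on $x$, so the left
hand side is CM. If $\gamma\in\W(C)$, we multiply by $C^{-\gamma}$ and get
(\ref{shift}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
Let $M_0\in\Omega$. We use induction on $n$, for all $H\in\overline{\Omega}$ at
once. For $n=0$ the function (\ref{Fn}) is a positive constant.

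Let $n\geq1$, and let $B$ be the map that Lemma \ref{update} assigns to $v_n$
and $H$. Write $\hat x=(x_1,\ldots,x_{n-1})$, $M=M_{n-1}(\hat x)$, $X=\iota(M)$
and $S=x_n+\la v_n,X\ra$. By (\ref{up1}) and (\ref{up2}),
\begin{equation*}
F_n(x;H)=\big(x_1\cdots x_{n-1}\,p(M)\big)^{-\alpha}e^{-\la H,X\ra}\,
S^{-\alpha}e^{|BX|^2/S}.
\end{equation*}
We apply Lemma \ref{integrals} i) with $z=BX$. This is the only place where the
assumption $\alpha\geq\rho/2$ is used. The result is
\begin{equation}
F_n(x;H)=\pi^{-\rho/2}\iint e^{-x_n(|g|^2+\theta)}\,
F_{n-1}(\hat x;H_{g,\theta})\,dg\,\nu_{\alpha-\rho/2}(d\theta),  \label{rec}
\end{equation}
where
\begin{equation*}
H_{g,\theta}=H+(|g|^2+\theta)v_n-2B^*g
\end{equation*}
does not depend on $x$.

Let us check that $H_{g,\theta}\in\overline{\Omega}$. Take any $Y\in\Omega$,
write it as $Y=\iota(K)$ with $K\in\Omega$, and let $\varepsilon>0$. Completing
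the square in $g$ and then using (\ref{up2}) we find
\begin{align*}
\la H_{g,\theta},Y\ra+\varepsilon|g|^2
&\geq\la H,Y\ra+(\varepsilon+\la v_n,Y\ra)|g|^2-2\la g,BY\ra\\
&\geq\la H,Y\ra-\frac{|BY|^2}{\varepsilon+\la v_n,Y\ra}
=\la H,\iota(K+v_n/\varepsilon)\ra\geq0.
\end{align*}
Letting $\varepsilon\rightarrow0$ we get $\la H_{g,\theta},Y\ra\geq0$. As
$\Omega$ is self-dual, $H_{g,\theta}\in\overline{\Omega}$.

By the induction hypothesis the integrand in (\ref{rec}) is CM in $x$, hence so
is $F_n$. Finally, if $\sum_iv_i\in\Omega$, then $\sum_iv_i/x_i\in\Omega$ for all
$x\in\R_+^n$, and we may let $M_0\rightarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det} ii)]
Let $N=c(c+1)/2$. Choose $a_1,\ldots,a_N\in\R^c$ so that the matrices
$S_i=a_ia_i^T$ form a basis of the symmetric matrices and $\sum_iS_i=I$. For
instance, start from the coordinate vectors and their pairwise sums, and
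multiply all of them by $(\sum_ia_ia_i^T)^{-1/2}$. Put $M(x)=\sum_iS_i/x_i$ and,
for $s\in\R_+^c$,
\begin{align*}
P(x,s)&=x_1\cdots x_N\,s_1\cdots s_c\,
\det\big(M(x)+\operatorname{diag}(s)^{-1}\big)\\
&=x_1\cdots x_N\,\det M(x)\,\det\big(M(x)^{-1}+\operatorname{diag}(s)\big).
\end{align*}
The first line is of the form (\ref{dual}), so $P\in\mathcal{D}_c$.

Let $0<\alpha\in\W(P)$, and let $\mu$ be the measure representing $P^{-\alpha}$.
For $t>0$ we then have
\begin{equation}
P(x,t\mathbf{1})^{-\alpha}=\int e^{-\la x,y\ra-t(z_1+\cdots+z_c)}\mu(dy,dz).
\label{ray}
\end{equation}
Suppose that all $x_i>1$. Then all eigenvalues of $M(x)^{-1}$ exceed $1$, so the
left hand side of (\ref{ray}) extends holomorphically to
$\operatorname{Re}t>-1$. By Lemma \ref{facts} iii), formula (\ref{ray}) remains
true for $t>-1$. Hence for each $\varepsilon\in(0,1)$ the function
\begin{equation*}
\xi\longmapsto\varepsilon^{c\alpha}
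P\big(\mathbf{1}+\varepsilon\xi,(\varepsilon^2-1)\mathbf{1}\big)^{-\alpha}
\end{equation*}
is CM on $\R_+^N$. Since
$M(\mathbf{1}+\varepsilon\xi)^{-1}=I+\varepsilon\sum_i\xi_iS_i+O(\varepsilon^2)$,
it tends to $\det(\sum_i\xi_iS_i)^{-\alpha}$ as $\varepsilon\rightarrow0$. The
assertion now follows from Lemma \ref{facts} ii) and iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Put $k=n-3$, $m=n-2=k+1$ and $\lambda=2m/k$. The coefficient of $x_1\cdots x_m$
in $P_n$ equals $\lambda$, and all other coefficients equal $1$.

We first factorize $P_n$. Let $b_1,\ldots,b_m$ be the vertices of a regular
simplex inscribed in the unit sphere of $\R^k$. Thus $\sum_ib_i=0$ and
$\la b_i,b_j\ra=-1/k$ for $i\neq j$. We work in case (L) with $v_i=(1,b_i)$. For
$\hat x=(x_1,\ldots,x_m)\in\R_+^m$ let
\begin{equation*}
M=(T,b)=\sum_{i=1}^m\frac{v_i}{x_i},\qquad\text{so that}\qquad
p(M)=T^2-|b|^2=\lambda\sum_{i<j\leq m}\frac1{x_ix_j}>0.
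\end{equation*}
Denote
\begin{equation*}
R=x_1\cdots x_m\,p(M),\qquad
(\tau,\beta)=\frac{\iota(M)}2=\frac{(T,-b)}{p(M)}.
\end{equation*}
These are functions of $\hat x$ only, and $\tau^2-|\beta|^2=1/p(M)$. Substituting
$x_{n-1}=\lambda s$ and $x_n=\lambda t$, which does not affect complete
monotonicity, we get
\begin{align}
P_n&=x_1\cdots x_m\Big(\frac{p(M)}\lambda\,x_{n-1}x_n+T(x_{n-1}+x_n)
+\lambda\Big)  \notag\\
&=\lambda\,x_1\cdots x_m\big(p(M)\,st+T(s+t)+1\big)  \notag\\
&=\lambda R\,\big((s+\tau)(t+\tau)-|\beta|^2\big).  \label{factor}
\end{align}

\emph{Sufficiency.} Let $\alpha\geq k/2$ and $S=s+\tau$. The gamma integral
gives
\begin{equation*}
\big(S(t+\tau)-|\beta|^2\big)^{-\alpha}
=\int_0^\infty e^{-y(t+\tau)}\,S^{-\alpha}e^{y|\beta|^2/S}\,\nu_\alpha(dy).
\end{equation*}
We apply Lemma \ref{integrals} i) with $\rho=k$ and $z=\sqrt y\,\beta$, and
write $y'=|g|^2+\theta$. By (\ref{factor}), $P_n^{-\alpha}$ is then an integral,
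with respect to a positive measure in $(y,g,\theta)$, of the functions
\begin{equation*}
e^{-y's-yt}\,R^{-\alpha}\exp\big(-\la H,\iota(M)\ra\big),\qquad
H=\Big(\frac{y+y'}2,\,-\sqrt y\,g\Big).
\end{equation*}
Here $H\in\overline{\Omega}$, since $2\sqrt y\,|g|\leq y+|g|^2\leq y+y'$. By
Proposition \ref{transfer} in case (L), with $M_0=0$, each of these functions is
CM in $(\hat x,s,t)$. Therefore $\alpha\in\W(P_n)$. The half-plane property
follows from Lemma \ref{facts} v).

\emph{Necessity.} Let $0<\alpha\in\W(P_n)$. By (\ref{factor}) and Lemma
\ref{integrals} ii),
\begin{equation*}
\lambda^\alpha P_n^{-\alpha}=\iint e^{-sy-ty'}\,R^{-\alpha}e^{-(y+y')\tau}\,
\Phi_\alpha\big(yy'|\beta|^2\big)\,\nu_\alpha(dy)\,\nu_\alpha(dy').
\end{equation*}
We use Lemma \ref{facts} vii) and take $y'=y$. It follows that
\begin{equation*}
f_y(\hat x)=R^{-\alpha}e^{-2y\tau}\,\Phi_\alpha\big(y^2|\beta|^2\big)
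\end{equation*}
is CM on $\R_+^m$ for every $y>0$.

Now let $\hat x=\mathbf{1}+\xi/y$, where $\xi\in(-1,\infty)^m$ and $y\geq1$, and
let $L\xi=m^{-2}\sum_i\xi_ib_i$. Because $\sum_ib_i=0$, we have as
$y\rightarrow\infty$
\begin{equation*}
R\rightarrow m^2,\qquad
\tau=\frac1m+\frac{\xi_1+\cdots+\xi_m}{m^2y}+O(y^{-2}),\qquad
\beta=\frac{L\xi}y+O(y^{-2}).
\end{equation*}
Consequently the function
\begin{equation*}
\lim_{y\rightarrow\infty}m^{2\alpha}e^{2y/m}f_y(\mathbf{1}+\xi/y)
=e^{-2(\xi_1+\cdots+\xi_m)/m^2}\,\Phi_\alpha\big(|L\xi|^2\big)
\end{equation*}
is CM on $(-1,\infty)^m$. Its value at $0$ is $1$. By Lemma \ref{facts} i) it
is, in a neighborhood of $0$, the Laplace transform of a probability measure.

The kernel of $L$ is spanned by $\mathbf{1}$, so $L$ maps the hyperplane
$\sum_i\xi_i=0$ bijectively onto $\R^k$. Restricting to this hyperplane we obtain
a random vector $Y$ in $\R^k$ such that, for $z$ near $0$,
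\begin{equation*}
\mathbb{E}e^{\la z,Y\ra}=\Phi_\alpha(|z|^2)
=1+\frac{|z|^2}\alpha+\frac{|z|^4}{2\alpha(\alpha+1)}+\cdots.
\end{equation*}
The Laplacian $\Delta$ of $\R^k$ satisfies $\Delta|z|^2=2k$ and
$\Delta^2|z|^4=8k(k+2)$. Applying it once and twice at $z=0$ we get
\begin{equation*}
\mathbb{E}|Y|^2=\frac{2k}\alpha,\qquad
\mathbb{E}|Y|^4=\frac{4k(k+2)}{\alpha(\alpha+1)}.
\end{equation*}
Therefore
\begin{equation*}
0\leq\operatorname{Var}|Y|^2=\frac{4k\,(2\alpha-k)}{\alpha^2(\alpha+1)},
\end{equation*}
that is, $\alpha\geq k/2=(n-3)/2$.
\end{proof}

\end{document}
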